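\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\tp}[1]{{}^t\!#1}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}
\numberwithin{definition}{section}
\numberwithin{lemma}{section}
\numberwithin{proposition}{section}

\begin{document}
\title[The plus space and Fourier-Jacobi coefficients]{The Kohnen plus space and the Fourier-Jacobi coefficients of Hilbert-Siegel cusp forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Kohnen plus space of degree $m$ over a totally real field is isomorphic to a space of Jacobi forms of index $1$, by results of Eichler and Zagier, Ibukiyama, Hiraga and Ikeda, and Su.
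In the classical case $m=1$, Maass showed that each of these Jacobi forms is the first Fourier-Jacobi coefficient of a Siegel modular form.
We consider the same question in every degree and over every totally real field.
We prove that a Fourier-Jacobi expansion, prescribed up to an explicit index, extends to a cusp form as soon as it is consistent with itself.
As a consequence, the forms in the plus space which come from cusp forms of degree $m+1$ are characterized by explicit linear relations among their Fourier coefficients.
For all but finitely many fields, this holds in every degree $m>1$ and all weights at least $m+3$.
The proof solves a $\bar\partial$-equation with a weight function built from the short vectors of a symplectic lattice.
\end{abstract}
\maketitle

\section*{Notations}
Throughout, $F$ is a totally real field of degree $n\geq1$, with integer ring $\oo$, different $\dd$ and discriminant $D$.
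Numbers, vectors and matrices over $F$ are regarded as real $n$-tuples, and operations and inequalities on $n$-tuples are taken componentwise.
For $n$-tuples of numbers $x$ and $k$ we write
\[
\Tr(x)=\sum_jx_j,\qquad N(x)=\prod_jx_j,\qquad x^k=\prod_jx_j^{k_j}.
\]
We put $\mathbf e(x)=e^{2\pi\sqrt{-1}x}$, $T[U]=\tp UTU$ and $q^T=\mathbf e(\Tr(\tr(Tz)))$.
A matrix $T\in\Sym_g(F)$ is half-integral if $T[x]\in\oo$ for all $x\in\oo^g$.
A subspace is called isotropic if the alternating form vanishes identically on it.

\section{Introduction}
We begin with the objects which appear in the two main theorems.

Let $g\geq1$, and let $\hh_g$ be the Siegel upper half-space.
A point of $\hh_g^n$ is written $z=X+\sqrt{-1}Y$.
We equip $V=F^g\oplus F^g$, a space of column vectors, with the alternating form and the lattice
\[
\langle(x,y),(x',y')\rangle=\tp xy'-\tp yx',\qquad L=\oo^g\oplus\dd^g,
\]
and we identify $F^g$ with the first summand of $V$.
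The stabilizer $\Gamma=\Gamma_g$ of $L$ in $Sp_g(F)=Sp(V)$ is the group $\Gamma_0(1)$ of \cite{Su}.
For an $n$-tuple $k$ of positive integers, a function $f$ on $\hh_g^n$ and $\sigma\in Sp_g(\R)^n$ with lower blocks $c,d$, put
\[
(f|\sigma)(z)=\det(cz+d)^{-k}f(\sigma z),\qquad \|f\|(z)=(\det Y)^{k/2}|f(z)|.
\]
The space of cusp forms of weight $k$ for $\Gamma_g$ is denoted by $S_k(\Gamma_g)$.

To measure the size of an index, we fix a real number $b>0$ and one of the two functions
\[
\mu(x)=\Tr(x)/n\qquad\text{or}\qquad\mu(x)=N(x)^{1/n}\qquad(x\in\R_{\geq0}^n).
\]
For $\sigma\in Sp_g(F)$ let $L_\sigma=\{x\in F^g\mid\sigma x\in L\}$.
A matrix $T>0$ in $\Sym_g(F)$ is called \emph{$\sigma$-small} on a subspace $E\subset F^g$ if $\mu(T[x])\leq b$ for some nonzero $x\in E\cap L_\sigma$.

\begin{definition}\label{def}
A truncated expansion of weight $k$ and order $b$ is a family of holomorphic functions $f_\ell$ on $\hh_g^n$, indexed by the lines $\ell\subset V$, with the following properties.
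\begin{enumerate}
\item[(E1)] $f_{\gamma\ell}|\gamma=f_\ell$ for all $\gamma\in\Gamma$.
\item[(E2)] For each $\sigma\in Sp_g(F)$ there are numbers $a_\sigma(T)$ such that, for every line $\ell\subset F^g$,
\[
f_{\sigma\ell}|\sigma=\sum_{T\ \sigma\text{-small on }\ell}a_\sigma(T)q^T.
\]
\item[(E3)] $a_\sigma(T)=0$ unless $T[x]\in\oo$ for all $x\in L_\sigma$, and $|a_\sigma(T)|\leq C(\det T)^{k/2}$ with $C$ independent of $\sigma$ and $T$.
\end{enumerate}
\end{definition}

A cusp form $f$ gives such a family, with $a_\sigma(T)$ the Fourier coefficients of $f|\sigma$.
We call it the \emph{truncation} of $f$.
Here $f_\ell$ is the part of the Fourier-Jacobi expansion of $f$ along $\ell$ with indices of size at most $b$, and the inequality in (E3) is Hecke's bound.

For $F=\Q$ and $b\in\mathbb Z$, a truncated expansion amounts to a list of Jacobi cusp forms of indices $1,\dots,b$ whose coefficients satisfy $a(T[U])=(\det U)^ka(T)$, $U\in GL_g(\mathbb Z)$, whenever both sides are defined.
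Our first main result says that there is no further condition.

\begin{theorem}\label{main1}
Suppose that $k_j>g+1$ for all $j$ and that
\begin{equation}\label{cond}
D\prod_{j=1}^n(k_j-g-1)>(4\pi b)^n.
\end{equation}
Then every truncated expansion of weight $k$ and order $b$ is the truncation of a form in $S_k(\Gamma_g)$.
\end{theorem}

The constant $4\pi=12.56\ldots$ depends neither on the field nor on the degree.
It cannot be replaced by any number less than $12$, because $\dim S_{12b+2}(SL_2(\mathbb Z))=b-1$.

Now let $m>1$ and $g=m+1$, and assume that $\sum_jk_j$ is even.
Write
\begin{equation}\label{block}
z=\begin{pmatrix}\tau&w\\ \tp w&\zeta\end{pmatrix},\qquad\tau\in\hh_{g-1}^n,\quad\zeta\in\hh_1^n.
\end{equation}
The coefficient of $\mathbf e(\Tr(\zeta))$ in a form $f\in S_k(\Gamma_{m+1})$ is its first Fourier-Jacobi coefficient.
It lies in the space $J_{k,1}^{\mathrm{CUSP}}$ of Jacobi cusp forms of degree $m$ and index $1$.

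The plus space $S^+_{k-1/2}(\Gamma_0(4))$ consists of the cusp forms $h=\sum_Sc(S)q^S$ of degree $m$ and weight $k-1/2$ whose coefficients are supported on the matrices
\[
T^\flat=4A-r\,\tp r,\qquad\text{where }T=\begin{pmatrix}A&r/2\\ \tp r/2&1\end{pmatrix}\text{ is half-integral}.
\]
We use the factor of automorphy of \cite{Su} with $\eta=-1$.
By \cite{Ib} for $F=\Q$ and by \cite{Su} for $F\neq\Q$, the formula
\begin{equation}\label{iso}
\phi_h(\tau,w)\,\mathbf e(\Tr(\zeta))=\sum_Tc(T^\flat)q^T
\end{equation}
defines an isomorphism $h\mapsto\phi_h$ from $S^+_{k-1/2}(\Gamma_0(4))$ onto $J_{k,1}^{\mathrm{CUSP}}$.
Our second main result determines which $h$ come from degree $m+1$.

\begin{theorem}\label{main2}
Let $m>1$. Suppose that $\sum_jk_j$ is even, that $k_j\geq m+3$ for all $j$, and that
\begin{equation}\label{cond2}
D\prod_{j=1}^n(k_j-m-2)>(4\pi)^n.
\end{equation}
Let $h=\sum_Sc(S)q^S\in S^+_{k-1/2}(\Gamma_0(4))$.
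Then $\phi_h$ is the first Fourier-Jacobi coefficient of a form in $S_k(\Gamma_{m+1})$ if and only if
\begin{equation}\label{R}
c(T[U]^\flat)=(\det U)^kc(T^\flat)
\end{equation}
for all half-integral $T$ and all $U\in GL_{m+1}(\oo)$ such that both $T$ and $T[U]$ have last diagonal entry $1$.
If $D$ is odd, this holds if and only if
\begin{equation}\label{R'}
c\begin{pmatrix}4A-r\,\tp r&2s\\2\,\tp s&4\end{pmatrix}
=c\begin{pmatrix}4A-s\,\tp s&2r\\2\,\tp r&4\end{pmatrix}
\end{equation}
for all half-integral $A$ of size $m-1$ and all $r,s\in\oo^{m-1}$.
\end{theorem}

Condition (\ref{cond2}) holds over every field if all $k_j\geq m+15$.
It is automatic when $D>(4\pi)^n$, for example for real quadratic fields with $D\geq158$.
Totally real fields satisfy $D^{1/n}\geq60-o(1)$ as $n\to\infty$ (see \cite{Od}), so by Hermite's theorem it is automatic for all but finitely many $F$.
For those fields we cover all scalar weights of holomorphic discrete series except the ones with some $k_j=m+2$.
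The relations are a real restriction, as we show at the end of the paper.
We do not obtain a Hecke equivariant lifting, and we say nothing about smaller weights.

The plus space is due to Kohnen \cite{Ko}, and the isomorphism (\ref{iso}) in degree $1$ is proved in \cite{EZ} and \cite{HI}.
For $F=\Q$ and $m=1$, the lifting of Maass \cite{Ma} extends every Jacobi form of index $1$.
In higher degree, liftings such as Ikeda's \cite{Ik} extend only special ones.
The inner products of $\phi_h$ with first Fourier-Jacobi coefficients are the periods in the refined Gan--Gross--Prasad conjecture of \cite{Xu}; see also \cite{PPSS}.
The papers \cite{Ao}, \cite{IPY} and \cite{BR} treat the complementary problem in which all Fourier-Jacobi coefficients are given and convergence has to be proved.
Here the missing coefficients have to be constructed.

The closest earlier results are geometric.
For $F=\Q$, Weissauer \cite{We} and Shepherd-Barron \cite{SB} proved positivity theorems for divisors of slope at least $12$ on the Siegel modular variety.
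Together with a vanishing theorem, they should give a statement like Theorem \ref{main1} over $\Q$.
The use of plurisubharmonic functions supported near the cusps goes back at least to Hwang and To \cite{HT}, and Bakker and Tsimerman \cite{BT} applied it to Hilbert modular varieties.
For $g>1$ the neighborhoods of the cusps attached to different lines overlap.
Our new point is a weight function, defined by minimizing a relative entropy, which loses nothing on the overlaps.

The paper is arranged as follows.
Section \ref{lattices} collects facts on short vectors.
The weight function is constructed in Section \ref{key}.
In Section \ref{glue} we glue a truncated expansion to a non-holomorphic automorphic function.
We correct it to a cusp form in Section \ref{dbar}, and we return to the plus space in Section \ref{plus}.

\section{Symplectic lattices}\label{lattices}
Call an $\oo$-lattice $L'$ with an alternating form \emph{modular} if the form identifies $L'$ with $\mathrm{Hom}_\oo(L',\dd)$.
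The lattice $L$ is modular, and two modular lattices of the same rank are isometric \cite[\S1]{Sh}.

\begin{lemma}\label{witt}
Let $I,I'\subset V$ be isotropic.
Then $(I^\perp\cap L)/(I\cap L)$ is modular, and every $\oo$-linear isomorphism $I\cap L\to I'\cap L$ is induced by an element of $\Gamma$.
\end{lemma}
\begin{proof}
Write $I\cap L=\bigoplus_i\mathfrak a_iv_i$.
This is a direct summand of $L$, so $L\to\mathrm{Hom}_\oo(I\cap L,\dd)$ is a split surjection.
Hence there is $v_1'$ with $\langle v_i,v_1'\rangle=\delta_{i1}$ and $\dd\mathfrak a_1^{-1}v_1'\subset L$.
The plane $\mathfrak a_1v_1+\dd\mathfrak a_1^{-1}v_1'$ is modular, so it splits off orthogonally.
Repeating this, we write $L$ as the orthogonal sum of planes $\mathfrak a_iv_i+\dd\mathfrak a_i^{-1}v_i'$ and a modular lattice $L'\cong(I^\perp\cap L)/(I\cap L)$.
Do the same with the images of the $v_i$ in $I'$.
The two complements are isometric, and the second claim follows.
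\end{proof}

A point $z\in\hh_g^n$ gives each $v=(x,y)\in V\otimes\R$ an $n$-tuple of lengths $|v|_z$, defined by
\[
|v|_z^2=Y^{-1}[x-Xy]+Y[y].
\]
We have $|\sigma v|_{\sigma z}=|v|_z$ and $|\langle v,v'\rangle|\leq|v|_z|v'|_z$.

Until the end of Section \ref{dbar} we assume the hypotheses of Theorem \ref{main1}.
The function $\mu$ is continuous, concave, homogeneous of degree $1$ and non-decreasing in each variable.
It satisfies $\mu^n\geq N$, and its values on totally positive integers form a closed discrete set.
So by (\ref{cond}) we can fix $\alpha\in\R^n$ and real numbers $b<\beta<t_0<t_1<t_2$ such that
\begin{equation}\label{const}
0<4\pi\alpha_j<k_j-g-1,\qquad t_2^n<D\cdot N(\alpha),
\end{equation}
and such that no totally positive $\nu\in\oo$ satisfies $b<\mu(\nu)<t_2$.
Put
\[
Q_z(v)=\alpha|v|_z^2,\qquad I_t(z)=\text{the $F$-span of }\{v\in L\mid\mu(Q_z(v))\leq t\}.
\]
Clearly $I_t(\gamma z)=\gamma I_t(z)$ for $\gamma\in\Gamma$.
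From now on, implied constants depend only on $F$, $g$, $k$, the numbers just fixed and the constant in (E3).

\begin{lemma}\label{short}
For every $z$, the subspace $I_{t_2}(z)$ is isotropic.
Moreover, there is $\sigma\in Sp_g(F)$ such that
\[
I_{t_2}(z)\subset\sigma F^g,\qquad\oo^g\subset L_\sigma,\qquad\mathrm{Im}(\sigma^{-1}z)\geq c_0\cdot1_g,
\]
where $c_0>0$ does not depend on $z$.
\end{lemma}
\begin{proof}
If $\mu(Q_z(v))\leq t_2$, then $N(|v|_z^2)<D$ by (\ref{const}).
For two such vectors of $L$, the element $\langle v,v'\rangle\in\dd$ has norm less than $D$ in absolute value, so it is $0$.
This proves the first claim.

Call a vector bounded if all its $n$ lengths are $O(1)$.
By Dirichlet's unit theorem, each of the above vectors has a bounded multiple by a unit.
Thus $I_{t_2}(z)$ has an $F$-basis of bounded vectors of $L$.

Suppose that an isotropic subspace $I$ of dimension $r<g$ has such a basis $v_1,\dots,v_r$.
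At each real place, $z$ defines a complex structure $J$ compatible with the alternating form.
The Euclidean complement of $I$ in $I^\perp$ is the complement of $I+JI$ in the whole space, so it is $J$-stable.
Hence the Euclidean volume on $(I^\perp/I)\otimes\R$ is the symplectic volume.
By Lemma \ref{witt}, the covolume of $(I^\perp\cap L)/(I\cap L)$ therefore depends only on $F$ and $g-r$.
Minkowski's theorem gives a nonzero bounded vector in this lattice.
Lift it to $I^\perp\cap L$ and subtract a suitable element of $\sum_i\oo v_i$.
The result is a bounded vector $v_{r+1}\in I^\perp\cap L$ outside $I$.

We arrive at bounded vectors $v_1,\dots,v_g\in L$ spanning a maximal isotropic subspace which contains $I_{t_2}(z)$.
Choose $\sigma$ sending the standard basis $e_1,\dots,e_g$ of $F^g$ to them.
The diagonal entries of $\mathrm{Im}(\sigma^{-1}z)^{-1}$ are the $|v_i|_z^2$, which gives the last inequality.
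\end{proof}

\section{A key lemma}\label{key}
For positive definite quadratic forms $M,Q$ on a real vector space, let $\lambda_i$ be the eigenvalues of $M$ relative to $Q$ and put
\[
K(M,Q)=\sum_i(\lambda_i-\log\lambda_i-1)\geq0.
\]
This is twice the relative entropy of two Gaussian measures.
If $W$ is a subspace with $Q$-orthogonal complement $W'$, then Fischer's inequality for determinants gives
\begin{equation}\label{fischer}
K(M,Q)\geq K(M|_W,Q|_W)+K(M|_{W'},Q|_{W'})\geq K(M|_W,Q|_W).
\end{equation}
Both are equalities if $M$ is the orthogonal sum of $M|_W$ and $Q|_{W'}$.
We call this form the trivial extension of $M|_W$.

Let $I\subset V$ be isotropic.
By a form on $I$ we mean an $n$-tuple $M$ of positive definite quadratic forms, one on each of the $n$ real spaces attached to $I$.
A form on $I$, or on a larger subspace, is \emph{$I$-admissible} if
\[
\mu(M(v))\geq\beta\qquad\text{for all nonzero }v\in I\cap L.
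\]
A large multiple of any form is admissible.
Indeed, $N(M(v))$ is bounded below, because a nonzero coordinate of $v$ lies in a fixed fractional ideal.

\begin{definition}
We put
\[
\Psi_I(z)=-\inf_M\sum_{j=1}^n4\pi\alpha_jK(M_j,Q_{z,j}|_I),
\]
where $M$ runs over the $I$-admissible forms on $I$, and $\Psi(z)=\Psi_{I_\beta(z)}(z)$.
\end{definition}

The function $\Psi$ is finite, non-positive and $\Gamma$-invariant.
It vanishes where $L$ has no short vector.
The third part of the next lemma is the reason why it behaves well where $I_\beta(z)$ jumps.

\begin{lemma}\label{keylemma}
Let $I\subset I'$ be isotropic subspaces of $V$.
\begin{enumerate}
\item If $I\subset\sigma F^g$ with $\sigma\in Sp_g(F)$, then
\[
\Psi_I(\sigma z)=c_1+4\pi\sup_T\sum_{j=1}^n\big(\alpha_j\log\det(T_jY_j)-\tr(T_jY_j)\big).
\]
Here $c_1$ depends only on $g$ and $\alpha$, and $T>0$ runs over the elements of $\Sym_g(\R)^n$ with $\mu(T[x])\geq\beta$ for all nonzero $x\in\sigma^{-1}I\cap L_\sigma$.
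\item We have $\Psi_{I'}\leq\Psi_I$.
\item If $I_\beta(z)\subset I$, then $\Psi_{I'}(z)=\Psi_I(z)=\Psi(z)$.
\end{enumerate}
\end{lemma}
\begin{proof}
By (\ref{fischer}) and the case of equality, the infimum defining $\Psi_I$ does not change if $M$ runs over the $I$-admissible forms on $I'$ and is compared with $Q_z|_{I'}$.
This gives (2).
It also gives (1), by taking $I'=\sigma F^g$, since $Q_{\sigma z}(\sigma x)=\alpha Y^{-1}[x]$.

For (3), let $M$ be an $I$-admissible form on $I$.
Diagonalize each $M_j$ relative to $Q_{z,j}$, and replace every eigenvalue less than $1$ by $1$.
The new form $M^+$ satisfies $M^+\geq M$, so it is admissible, and the values of $K$ have not increased.
Let $M'$ be the trivial extension of $M^+$ to $I'$.
It has the same values of $K$ as $M^+$, and $M'\geq Q_z$ on $I'$.
If $v\in I'\cap L$ is not in $I$, then it is not in $I_\beta(z)$, and so
\[
\mu(M'(v))\geq\mu(Q_z(v))>\beta.
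\]
Thus $M'$ is $I'$-admissible, and $\Psi_{I'}(z)\geq\Psi_I(z)$.
With (2) we get equality.
The same argument applies to the pair $I_\beta(z)\subset I$.
\end{proof}

By (\ref{const}), the form
\[
\Omega=-\sqrt{-1}\,\partial\bar\partial\sum_{j=1}^n(k_j-g-1-4\pi\alpha_j)\log\det Y_j
\]
defines a complete $Sp_g(\R)^n$-invariant K\"ahler metric on $\hh_g^n$.
By homogeneity, the differentials of the components of $\log|v|_z^2$ are bounded in this metric, uniformly in $z$ and $v\neq0$.
Hence there is $c_2>0$ such that
\begin{equation}\label{lip}
I_t(z)\subset I_{te^{c_2\rho}}(z')\qquad\text{whenever }\mathrm{dist}(z,z')\leq\rho.
\end{equation}

\begin{proposition}\label{psh}
The function $\Psi(z)-\sum_j4\pi\alpha_j\log\det Y_j$ is continuous and plurisubharmonic on $\hh_g^n$.
\end{proposition}
\begin{proof}
Fix $z_0$ and put $I=I_{t_2}(z_0)$, which is isotropic.
By (\ref{lip}) and Lemma \ref{keylemma} (3), we have $\Psi=\Psi_I$ near $z_0$.
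Choose $\sigma$ with $I\subset\sigma F^g$.
By Lemma \ref{keylemma} (1), the function $\Psi_I(\sigma z)-\sum_j4\pi\alpha_j\log\det Y_j$ is a supremum of affine functions of $Y$, and it is finite.
It is therefore convex in $Y$, so it is continuous and plurisubharmonic.
Finally, $\log\det Y_j$ changes under $\sigma$ by a pluriharmonic function.
\end{proof}

\section{The functions $f_I$ and $G$}\label{glue}
Let $(f_\ell)$ be a truncated expansion of weight $k$ and order $b$.
For an isotropic subspace $I$, choose $\sigma\in Sp_g(F)$ with $I\subset\sigma F^g$ and define $f_I$ by
\[
f_I|\sigma=\sum_{T\ \sigma\text{-small on }\sigma^{-1}I}a_\sigma(T)q^T.
\]
The series converges absolutely and locally uniformly by (E3).
We have $f_{\{0\}}=0$, and for a line we recover $f_\ell$.

\begin{lemma}\label{indep}
The function $f_I$ does not depend on $\sigma$, and $f_{\gamma I}|\gamma=f_I$ for $\gamma\in\Gamma$.
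\end{lemma}
\begin{proof}
Let $U_I\subset Sp_g(\R)^n$ be the vector group generated by the transvections $v'\mapsto v'+s\langle v,v'\rangle v$ with $v\in I$ and $s\in\R^n$.
For $v=\sigma x$, this transvection is conjugate under $\sigma$ to the translation $z\mapsto z+sx\,\tp x$.
A quadratic form $M$ on $I$ defines the character of $U_I$ whose value on this transvection is $\mathbf e(\Tr(sM(v)))$.

For a line $\ell\subset I$, the function $f_\ell$ is invariant under a lattice in $U_I$.
So it has an \emph{$M$-component}, defined without reference to $\sigma$.
In the expansion of $f_\ell|\sigma$, it is the subseries over the $T$ with $T[x]=M(\sigma x)$ for all $x\in\sigma^{-1}I$.
By (E2), $f_I$ is the sum over $M$ of the $M$-component of $f_{Fv}$, where $v\in I\cap L$ is any nonzero vector with $\mu(M(v))\leq b$, and where the forms $M$ without such a vector are omitted.
This description and (E1) prove both claims.
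\end{proof}

\begin{lemma}\label{est}
If $I\subset I'\subset I_{t_2}(z)$, then
\[
\|f_{I'}-f_I\|(z)\ll e^{\Psi_I(z)/2}.
\]
In particular $\|f_{I'}\|(z)\ll1$.
\end{lemma}
\begin{proof}
Take $\sigma$ from Lemma \ref{short}, and in this proof let $Y=\mathrm{Im}(\sigma^{-1}z)$.
Put $P(T)=\Tr(\tr(TY))$.
By (E3),
\[
\|f_{I'}-f_I\|(z)\ll\sum_T\det(TY)^{k/2}e^{-2\pi P(T)}.
\]
Here $T>0$ runs over the matrices which are $\oo$-valued on $L_\sigma$ and are not $\sigma$-small on $\sigma^{-1}I$.
They are half-integral, since $\oo^g\subset L_\sigma$.
By the choice of $t_2$, they satisfy $\mu(T[x])\geq t_2$ for all nonzero $x\in\sigma^{-1}I\cap L_\sigma$.

Put $\theta=\beta/t_2<1$.
Then $\theta T$ occurs in the supremum of Lemma \ref{keylemma} (1), and therefore
\[
\det(TY)^{2\pi\alpha}e^{-2\pi\theta P(T)}\ll e^{\Psi_I(z)/2}.
\]
Since $k/2-2\pi\alpha>0$, the remaining factor satisfies
\[
\det(TY)^{k/2-2\pi\alpha}e^{-2\pi(1-\theta)P(T)}\ll e^{-\pi(1-\theta)P(T)}\leq e^{-\pi(1-\theta)c_0\Tr(\tr(T))}.
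\]
The right side is summable over all half-integral $T>0$.
For the last claim take $I=\{0\}$.
\end{proof}

We glue the functions $f_I$ by averaging over the bound which defines a short vector:
\[
G(z)=\frac1{t_1-t_0}\int_{t_0}^{t_1}f_{I_t(z)}(z)\,dt.
\]

\begin{proposition}\label{G}
The function $G$ is locally Lipschitz, and $G|\gamma=G$ for $\gamma\in\Gamma$.
Almost everywhere we have
\[
(\det Y)^{k/2}|\bar\partial G|_\Omega\ll e^{\Psi/2}.
\]
\end{proposition}
\begin{proof}
The invariance follows from Lemma \ref{indep}.
Choose $\rho_0>0$ with $e^{c_2\rho_0}\leq\min(t_0/\beta,\,t_2/t_1)$.
Fix $z_0$ and put
\[
G_0(z)=\frac1{t_1-t_0}\int_{t_0}^{t_1}f_{I_t(z_0)}(z)\,dt.
\]
This function is holomorphic, and $G_0(z_0)=G(z_0)$.

Let $\rho=\mathrm{dist}(z,z_0)\leq\rho_0$ and $t_0\leq t\leq t_1$.
By (\ref{lip}), both $I_t(z)$ and $I_t(z_0)$ lie between $I_\beta(z)$ and $I_{t_2}(z)$.
Comparing each of them with $I_\beta(z)$ in Lemma \ref{est}, we get
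\[
\|f_{I_t(z)}-f_{I_t(z_0)}\|(z)\ll e^{\Psi(z)/2},\qquad\|G_0\|(z)\ll1.
\]
Both subspaces also lie between $I_{te^{-c_2\rho}}(z_0)$ and $I_{te^{c_2\rho}}(z_0)$.
The increasing family $t\mapsto I_t(z_0)$ has at most $2g$ jumps.
Hence $I_t(z)=I_t(z_0)$ outside a set of $t$ of measure $O(\rho)$, and
\begin{equation}\label{GG}
\|G-G_0\|(z)\ll\rho\,e^{\Psi(z)/2}.
\end{equation}
All constants are independent of $z_0$.
Together with Cauchy's estimate for $G_0$, this shows that $G$ is locally Lipschitz.
So $G$ is differentiable almost everywhere, and its pointwise derivative is its distributional derivative.
If $G$ is differentiable at $z_0$, then $\bar\partial G=\bar\partial(G-G_0)$ there, and (\ref{GG}) gives the bound as $z\to z_0$.
\end{proof}

\section{The construction of the cusp form}\label{dbar}
We use the following case of the $L^2$ theorem of H\"ormander and Demailly \cite[Th\'eor\`eme 5.1]{De}.
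Let $(\mathcal X,\Omega)$ be a complete K\"ahler manifold of dimension $d$.
Let $E$ be a holomorphic line bundle with a metric locally given by $e^{-\varphi}$, where $\varphi$ is plurisubharmonic and $\sqrt{-1}\partial\bar\partial\varphi\geq\Omega$ as currents.
Then every square integrable $\bar\partial$-closed $E$-valued $(d,1)$-form is $\bar\partial$ of a square integrable $E$-valued $(d,0)$-form.

We write $dv=N(\det Y)^{-g-1}dX\,dY$ for the invariant measure.

\begin{proposition}\label{exist}
There is a holomorphic function $f$ on $\hh_g^n$ with $f|\gamma=f$ for all $\gamma\in\Gamma$ and
\[
\int_{\Gamma\backslash\hh_g^n}\|f-G\|^2e^{-\Psi}dv<\infty.
\]
\end{proposition}
\begin{proof}
Let $\Gamma'\subset\Gamma$ be a torsion-free normal subgroup of finite index, and put $\mathcal X=\Gamma'\backslash\hh_g^n$.
The canonical bundle of $\mathcal X$ is the automorphic line bundle of parallel weight $g+1$.
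Let $E$ be the automorphic line bundle of weight $k-g-1$, with the metric given by
\[
\varphi=\Psi-\sum_j(k_j-g-1)\log\det Y_j.
\]
Proposition \ref{psh} says that $\sqrt{-1}\partial\bar\partial\varphi\geq\Omega$.

An $E$-valued $(d,0)$-form is a function $\xi$ of weight $k$ for $\Gamma'$, and its squared norm is a constant multiple of $\int_{\mathcal X}\|\xi\|^2e^{-\Psi}dv$.
Since $\mathcal X$ has finite volume, the closed form $\bar\partial G$ is square integrable by Proposition \ref{G}.
So $\bar\partial G=\bar\partial\xi$ with $\xi$ square integrable.
Averaging over $\Gamma/\Gamma'$, we may assume that $\xi$ has weight $k$ for $\Gamma$.
Then $f=G-\xi$ has the required properties.
\end{proof}

\begin{proposition}\label{ident}
The function $f$ is a cusp form, and its truncation is $(f_\ell)$.
\end{proposition}
\begin{proof}
Fix $\sigma\in Sp_g(F)$ and put $\ell=F\sigma e_g$.
In the coordinates (\ref{block}), expand
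\[
(f-f_\ell)|\sigma=\sum_{\nu\in F}H_\nu(\tau,w)\mathbf e(\Tr(\nu\zeta)).
\]
If $g=1$, the $H_\nu$ are constants.
Take $a\in F^\times$ with $ae_g\in L_\sigma$, and put
\[
\mathcal C=\{s\in\R^n_{\geq0}\mid\mu(a^2s)\geq\beta\}.
\]
We claim that $H_\nu=0$ whenever $\nu\notin\mathcal C$.

The set $\mathcal C$ is closed and convex, and it is stable under adding elements of $\R_{\geq0}^n$.
So we can separate $\nu$ from it: there is $y^0\in\R^n_{\geq0}$ with
\[
B:=\inf_{s\in\mathcal C}\Tr(sy^0)>\Tr(\nu y^0).
\]
After increasing $y^0$ slightly, we may assume $y^0>0$.

Put $y=\mathrm{Im}\,\zeta-(\mathrm{Im}\,\tau)^{-1}[\mathrm{Im}\,w]$, so that $\det Y=y\det(\mathrm{Im}\,\tau)$ and $|e_g|_z^2=1/y$.
Let $\mathcal R$ be the set of $z$ such that $(\tau,w)$ lies in a fixed closed ball, $\mathrm{Re}\,\zeta$ lies in a period parallelotope, and
\[
(1-\epsilon)\lambda y^0\leq y\leq(1+\epsilon)\lambda y^0\qquad\text{for some }\lambda\geq\lambda_0.
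\]
Here $\epsilon>0$ is small and $\lambda_0$ is large.
The set $\mathcal R$ is contained in a Siegel set.
By reduction theory \cite{Bo}, it has finite volume, and the fibers of $\sigma\mathcal R\to\Gamma\backslash\hh_g^n$ have bounded size.

For $z\in\mathcal R$ we have $\ell\subset I_\beta(\sigma z)$.
Thus, on $\sigma\mathcal R$, Lemma \ref{keylemma} (2) gives $\Psi\leq\Psi_\ell$, and Lemma \ref{est} gives $\|G-f_\ell\|^2\ll e^{\Psi_\ell}$.
By Proposition \ref{exist},
\begin{equation}\label{finite}
\int_{\sigma\mathcal R}\|f-f_\ell\|^2e^{-\Psi_\ell}dv<\infty.
\end{equation}

If $M$ is an $\ell$-admissible form on $\ell$, then $s=M(\sigma e_g)$ lies in $\mathcal C$.
Therefore, for $z\in\mathcal R$,
\begin{align*}
\Psi_\ell(\sigma z)&\leq O(1)+4\pi\sup_{s\in\mathcal C}\sum_j\big(\alpha_j\log(s_jy_j)-s_jy_j\big)\\
&\leq O_\epsilon(1)-4\pi(1-\epsilon)^2\lambda B.
\end{align*}
On the other hand $\Tr(\nu y)=\lambda(\Tr(\nu y^0)+O_{\nu,y^0}(\epsilon))$.
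For small $\epsilon$, the function $e^{-4\pi\Tr(\nu y)-\Psi_\ell(\sigma z)}$ thus grows exponentially in $\lambda$.
It depends only on $y$.
Parseval's formula in $\mathrm{Re}\,\zeta$ shows that (\ref{finite}) is possible only if $H_\nu$ vanishes on the ball.
This proves the claim.

Now let $\sigma$ and $a$ vary.
The claim applies to every $\nu$ which is not totally positive, and $f_\ell$ has no terms with such $\nu$.
So every $T$ occurring in the expansion of any $f|\sigma$ has $T[x]>0$ for all nonzero $x\in F^g$.
Such a $T$ is positive semi-definite and non-singular, so $f$ is a cusp form.
The claim also applies to every $\nu>0$ with $\mu(a^2\nu)\leq b$ for some $a$.
These are exactly the indices retained in the truncation along $\ell$, and $f_\ell$ has no others.
\end{proof}

Theorem \ref{main1} follows from Propositions \ref{exist} and \ref{ident}.

\section{Relations to the plus space}\label{plus}
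In this section $g=m+1\geq3$, the sum $\sum_jk_j$ is even, and we take $\mu=\Tr/n$ and $b=1$.
By the inequality of arithmetic and geometric means, a totally positive integer $\nu$ satisfies $\mu(\nu)\leq1$ only if $\nu=1$.

Let $h=\sum_Sc(S)q^S\in S^+_{k-1/2}(\Gamma_0(4))$, and let $\Phi(z)$ be the function (\ref{iso}).
The transformation laws of $\phi_h$ say that $\Phi$ is invariant under the stabilizer of $e_g$ in $\Gamma$.
Since $\phi_h$ is a cusp form, $\|\Phi\|$ is bounded.
By Lemma \ref{witt}, the orbit $\Gamma e_g$ consists of the nonzero $v$ with $Fv\cap L=\oo v$.
For $v=\gamma e_g$ we put $\Phi_v=\Phi|\gamma^{-1}$.
Then
\[
\Phi_{\gamma v}|\gamma=\Phi_v\quad(\gamma\in\Gamma),\qquad\Phi_{-v}=\Phi_v,
\]
the second equation because $\sum_jk_j$ is even.

Let $x\in L_\sigma$ with $\sigma x\in\Gamma e_g$.
For $x'\in L_\sigma$ and $s\in\dd^{-1}$, the transvection along $\sigma x'$ with parameter $s$ lies in $\Gamma$ and fixes $\sigma x$.
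The real transvections along $\sigma x$ multiply $\Phi_{\sigma x}$ by $\mathbf e(\Tr(s))$.
So we have an expansion
\[
\Phi_{\sigma x}|\sigma=\sum_{T[x]=1}a_{\sigma,x}(T)q^T
\]
over matrices $T$ which are $\oo$-valued on $L_\sigma$.
As $\|\Phi\|$ is bounded, we have $a_{\sigma,x}(T)\ll(\det Y)^{-k/2}e^{2\pi\Tr(\tr(TY))}$ for all $Y>0$.
Hence only $T>0$ occur, and the choice $Y=T^{-1}$ gives
\begin{equation}\label{hecke}
a_{\sigma,x}(T)\ll(\det T)^{k/2},
\end{equation}
uniformly in $\sigma$ and $x$.
For $\sigma=1$ we can write $x=Ue_g$ with $U\in GL_g(\oo)$, and then
\begin{equation}\label{ax}
a_{1,x}(T)=(\det U)^{-k}c(T[U]^\flat).
\end{equation}
Thus (\ref{R}) says exactly that $a_{1,x}(T)$ has the same value for all $x\in\oo^g$ with $T[x]=1$.

\begin{proposition}\label{data}
If $h$ satisfies (\ref{R}), then the functions
\[
f_\ell=\sum_{v\in(\ell\cap\Gamma e_g)/\pm1}\Phi_v
\]
form a truncated expansion of weight $k$ and order $1$.
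\end{proposition}
\begin{proof}
Let $T>0$ be $\oo$-valued on $L_\sigma$.
It is $\sigma$-small on a line if and only if the line contains a vector $x\in L_\sigma$ with $T[x]=1$.
Such an $x$ is unique up to sign in its line.
It satisfies $\sigma x\in\Gamma e_g$, since $ax\in L_\sigma$ implies $a^2\in\oo$.
So it suffices to show that $a_{\sigma,x}(T)=a_{\sigma,x'}(T)$ for two linearly independent vectors $x,x'$ of this kind.
We can then take the common value as $a_\sigma(T)$, and (\ref{hecke}) gives both (E3) and the convergence of $f_\ell$.

Let $I$ be the plane spanned by $v=\sigma x$ and $v'=\sigma x'$, and let $M$ be the form on $I$ given by $T$.
It is enough to show that $\Phi_v$ and $\Phi_{v'}$ have the same $M$-component, in the sense of the proof of Lemma \ref{indep}.
This statement does not involve $\sigma$ and is invariant under $\Gamma$.
Since $g\geq3$, the module $I\cap L$ is isomorphic to a direct summand of $\oo^g$.
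By Lemma \ref{witt} we may assume $I\subset F^g$ and compute with $\sigma=1$.
Then the statement follows from (\ref{R}).
\end{proof}

\begin{proposition}\label{odd}
If $D$ is odd, then (\ref{R}) and (\ref{R'}) are equivalent.
\end{proposition}
\begin{proof}
The relation (\ref{R'}) is the case of (\ref{R}) in which
\begin{equation}\label{T}
T=\begin{pmatrix}A&s/2&r/2\\ \tp s/2&1&0\\ \tp r/2&0&1\end{pmatrix}
\end{equation}
and $U$ exchanges $e_{g-1}$ and $e_g$.

Conversely, assume (\ref{R'}).
Let $T>0$ be half-integral, and let $x,x'\in\oo^g$ be linearly independent with $T[x]=T[x']=1$.
The reflection $y\mapsto y-2(\tp xTy)x$ lies in $GL_g(\oo)$, preserves $T$ and has determinant $-1$.
The two reflections in $x$ and $x'$ generate a finite dihedral group $W$, say of order $2p$.
By (\ref{ax}) and the parity of $\sum_jk_j$, the number $a_{1,y}(T)$ is constant on each of the orbits $Wx$ and $Wx'$.

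At a fixed real place, $Wx\cup Wx'$ consists of the unit vectors of the plane whose angle with $x$ is a multiple of $\pi/p$.
If $p$ is odd, the two orbits coincide and there is nothing to prove.
If $4\mid p$, the vector $y$ at angle $\pi/4$ gives an element $2\,\tp xTy\in\oo$ with square $2$.
This is impossible, since $2$ is unramified in $F$.
If $p\equiv2\pmod4$, the orbit $Wx'$ contains the vector at angle $\pi/2$.
So we may assume $\tp xTx'=0$.

We check that $\oo x+\oo x'$ is a direct summand of $\oo^g$.
A vector of $\oo^g$ in its $F$-span has the form $(ax+a'x')/2$ with $a,a'\in\oo$ and $a^2+a'^2\equiv0\pmod4$.
The ring $\oo/2\oo$ is reduced, so $a\equiv a'\pmod2$.
Then $2a^2\equiv0\pmod4$, and hence $a,a'\in2\oo$.
A complement of $\oo x+\oo x'$ has trivial Steinitz class, so it is free.
After a change of basis we may thus assume $x'=e_{g-1}$ and $x=e_g$.
Then $T$ has the form (\ref{T}), and $a_{1,x}(T)=a_{1,x'}(T)$ is (\ref{R'}).
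\end{proof}

We can now prove Theorem \ref{main2}.
The relations (\ref{R}) are necessary, because the Fourier coefficients of a form in $S_k(\Gamma_{m+1})$ satisfy $a(T[U])=(\det U)^ka(T)$.
If they hold, Proposition \ref{data} gives a truncated expansion of order $1$.
Condition (\ref{cond2}) is (\ref{cond}) for $g=m+1$ and $b=1$, so Theorem \ref{main1} gives a cusp form with this truncation.
Its coefficient at any $T$ with $T[e_g]=1$ is $a_{1,e_g}(T)=c(T^\flat)$.
So its first Fourier-Jacobi coefficient is $\phi_h$.
The last assertion of the theorem is Proposition \ref{odd}.

For odd $D$ the result can be written as an exact sequence.
The terms of $\Phi$ indexed by the matrices (\ref{T}) make up a Jacobi cusp form $\psi_h(\tau',w_1,w_2)$ of degree $m-1$, weight $k$ and index $1_2$.
Denote the space of such forms by $J_{k,1_2}^{\mathrm{CUSP}}$, and put
\[
\delta(h)=\psi_h(\tau',w_1,w_2)-\psi_h(\tau',w_2,w_1).
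\]
Then (\ref{R'}) is the equation $\delta(h)=0$, and we have shown the following.

\begin{theorem}
If $D$ is odd, then under the hypotheses of Theorem \ref{main2} the sequence
\[
S_k(\Gamma_{m+1})\longrightarrow S^+_{k-1/2}(\Gamma_0(4))\overset{\delta}{\longrightarrow}J_{k,1_2}^{\mathrm{CUSP}}
\]
is exact, where the first map is given by the first Fourier-Jacobi coefficient.
\end{theorem}

The map $\delta$ need not vanish, however large the weight is.
Let $F=\Q$ and $m=2$, and take $\phi_h=\chi_{10}E\vartheta$.
Here $\chi_{10}$ is Igusa's cusp form, $E$ is a monomial in the Eisenstein series of degree $2$ and weights $4$ and $6$, and $\vartheta$ is the Jacobi theta series of the $E_8$ lattice with respect to a root.
Every even weight $k\geq18$ occurs in this way.
In the notation of \cite{EZ}, $\psi_h$ is a nonzero elliptic modular form times $\phi_{10,1}(\tau',w_1)E_{4,1}(\tau',w_2)$.
It vanishes on $w_1=0$ but not on $w_2=0$, so $\delta(h)\neq0$.
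Thus the surjectivity which Maass proved for $m=1$ already fails for $m=2$.

\end{document}
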